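\documentclass[final,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\mypara}[1]{{\smallskip \noindent \bf #1}\hspace{0.1in}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{The Minimax Regret of No-Sensing Adversarial Multi-player Multi-armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study adversarial multi-player multi-armed bandits (MP-MAB) with $K$ arms, $M<K$ players and horizon $T$, without collision sensing or shared randomness. We determine the minimax regret up to a universal constant, for every $M$ and every horizon above a polynomial threshold, and it has the order of the centralized one. For $M\le K/2$, the proposed \emph{Self-Financing Collision Communication (SFC2)} algorithm has regret $O(\sqrt{MKT}+M^2K^2\log^4(KT))$ against every oblivious adversary. The leading term removes a factor $M\log^2(KT)$ from the best previous bound. For $M>K/2$ it becomes $(K-M)\sqrt{T\log(K/(K-M))}$, which is also optimal. The players communicate only when their estimates have moved, and in between they apply local corrections whose profit pays for the communication. We also prove that some polynomial threshold is unavoidable: with $M=K-1$, every decentralized strategy has linear regret up to horizons of order $K^{1/6}$.
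\end{abstract}

\section{Introduction}
In decentralized MP-MAB, several players choose among the same arms and cannot talk to each other. Players who choose the same arm collide and get nothing. The model describes radios that share a set of channels \cite{survey}. Its hardest standard version is adversarial and \emph{no-sensing}: the rewards are arbitrary, and a collision cannot be told apart from a zero reward.

Bubeck, Li, Peres and Sellke \cite{blps} obtained the first sublinear regret for this version, of order $T^{1-\frac1{2M}}$. Shi and Shen \cite{shishen} removed $M$ from the exponent by communicating through forced collisions. Their exponent depends instead on the \emph{attackability} of the adversary, which measures how many zero rewards it uses. Recently, Gan \cite{gan} proved the bound $O(M^{3/2}\sqrt{KT}\log^2(KT))$ for all oblivious adversaries. This exceeds the centralized rate by a factor $M\log^2(KT)$, and Gan asks whether the factor $M$ and the logarithms are necessary.

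We show that neither is necessary once $T$ exceeds a polynomial in $K$. The centralized minimax regret is of order $\Lambda\sqrt T$, where
\[
\Lambda:=\begin{cases}\sqrt{MK},& M\le K/2,\\ (K-M)\sqrt{\log\frac{K}{K-M}},& M>K/2.\end{cases}
\]
Our algorithm has regret $O(\Lambda\sqrt T+M^2K^2\log^4(KT))$. Decentralization, the lack of sensing and attackability together therefore cost only an additive term that is polylogarithmic in $T$. One might hope for $O(\Lambda\sqrt T)$ at every horizon. We prove that this is false, even with collision sensing and shared randomness. Table~\ref{tab} lists the known bounds.

Section~\ref{sec:rel} reviews earlier work and Section~\ref{sec:prob} states the problem. Section~\ref{sec:out} introduces the tools. The algorithm is described with shared randomness in Section~\ref{sec:shared}, and that resource is removed in Section~\ref{sec:unshared}. The theorems are in Section~\ref{sec:perf}, followed by a discussion and conclusions. The appendix contains the remaining proofs.

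\begin{table}[htb]
\caption{Regret of Adversarial MP-MAB Algorithms}\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lll|}
\hline
\textbf{Model}&\textbf{Reference}&\textbf{Bound}\\ \hline
Centralized&\cite{abl,zlw}&$\Theta(\Lambda\sqrt T)$\\
Collision sensing&\cite{alatur}&$\tilde O(M^{4/3}K^{2/3}T^{2/3})$\\
Collision sensing, $M=2$&\cite{blps}&$\tilde O(K^2\sqrt T)$\\
No sensing&\cite{blps}&$\tilde O(MK^{3/2}T^{1-\frac1{2M}})$\\
No sensing, unknown local attackability $\alpha$&\cite{shishen}&$\tilde O(M^{4/3}K^{1/3}T^{(5+\alpha+\epsilon)/6})$\\
No sensing, unknown global attackability $\beta$&\cite{shishen}&$\tilde O(M^2K^{1/3}T^{\max\{(2+\beta+\epsilon)/3,\,3/4\}})$\\
No sensing&\cite{gan}&$O(M^{3/2}\sqrt{KT}\log^2(KT))$\\
No sensing&SFC2 (Theorem~\ref{thm:main})&$O(\Lambda\sqrt T+M^2K^2\log^4(KT))$\\ \hline
\end{tabular}
\end{table}

\section{Related Work}\label{sec:rel}
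\subsection{Overall Review}
\mypara{Collision communication.} Forced collisions were introduced as a channel in \cite{sic}. They were used against adversaries in \cite{alatur,blps} with sensing and in \cite{shishen,gan} without it. Our one-sided channel is the Z-channel of \cite{shishen}.

\mypara{Centralized and distributed learning.} The centralized problem is the $M$-set semi-bandit \cite{abl,toprank,zlw}. We use the hybrid regularizer of Zimmert, Luo and Wei \cite{zlw}, with a log-barrier added for stability as in \cite{bcl}. Synchronizing only when a local statistic has drifted is a known device in distributed learning with explicit messages \cite{kamp,wang}.

\mypara{Removing shared randomness.} Replacing shared randomness by a short index into a fixed table is Newman's idea \cite{newman}, used for MP-MAB in \cite{blps,gan}. We fix our table with the moment argument known from multi-instance games \cite{ik,cglq}.

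\subsection{Comparison with \cite{gan}}
Several ingredients below appear first in \cite{gan}. Bits are sent as random checks, and delays are measured in positive rewards rather than rounds. The table index is distributed by list-decoding private identifiers and answering each of them.

The learning schemes differ. In \cite{gan}, one player explores, at most one observation per round is recorded, and the players communicate about $\sqrt{MT/K}$ times. Here all players explore and listening is free. Each communication phase is paid for by a negative term in the regret or by the variance of the estimates. The cost of our initialization is also polylogarithmic in $T$, where that of \cite{gan} grows as $\sqrt T\log^2T$.

Our bound is of smaller order once $T\gg MK^3\log^4(KT)$. For shorter horizons the bound of \cite{gan} can be the better one. That algorithm also runs in polynomial time, which we do not claim for ours.

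\section{Problem Formulation}\label{sec:prob}
\subsection{The no-sensing adversarial MP-MAB problem}
There are $K$ arms and $M$ players labeled $1,\dots,M$, with $2\le M<K$. All players know $K$, $M$ and $T$. An oblivious adversary who knows their strategies fixes rewards $r_t(k)\in[0,1]$; the losses of \cite{shishen} are $1-r_t(k)$. In round $t$, player $m$ pulls an arm $\pi_m(t)$ chosen from her own past observations and private coins. She receives $r_t(\pi_m(t))$ if she is alone on that arm and $0$ otherwise, and she observes nothing else. The regret is
\[
R(T):=\max_{A\subseteq[K],\,|A|=M}\sum_{t=1}^T\sum_{k\in A}r_t(k)-\sum_{t=1}^T\sum_{m=1}^M r_t(\pi_m(t))\,\mathbf 1\{\pi_{m'}(t)\ne\pi_m(t)\ \forall m'\ne m\}.
\]

\subsection{Conventions}
For the upper bound we may assume $r_t(k)\in\{0,1\}$. Indeed, let each player replace an observation $y$ by a Bernoulli$(y)$ bit. Each entry of $r$ is seen by at most one player, so this amounts to playing against a random binary matrix with mean $r$. The expected collected reward is unchanged, and the expected benchmark does not decrease. An observation equal to $1$ is called a \emph{hit}.

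Let $C_0$ be a sufficiently large universal constant, and set
\[
L=\lceil C_0\log(KT)\rceil,\quad N=(KT)^6,\quad n=10^5KL^2,\quad B=10^{10}M^2Ln,\quad \theta=2^{-8}.
\]
We assume $T\ge L$, since otherwise $R(T)\le ML$. We write $s_t=\sum_kr_t(k)$. For any sequence $(a_t)$ and any set $I$ of rounds, $a(I)=\sum_{t\in I}a_t$.

\section{Algorithm Outline}\label{sec:out}
SFC2 alternates between exploration phases and communication phases. The players share a \emph{base point}, computed from the data they have pooled so far. Each of them corrects it using her own unpooled data.

\subsection{Base Points}
Let $\mathcal X=\{x\in(0,1)^K:\sum_kx_k=M\}$ and $\psi(x)=\sum_kf(x_k)$, where
\[
f(z)=-\sqrt{Tz}+\gamma(1-z)\log(1-z)-B\log\big(z(1-z)\big).
\]
Here $\gamma=0$ if $M\le K/2$, and $\gamma=\sqrt{T/\log(K/(K-M))}$ otherwise. Put $\Phi(S)=\max_{x\in\mathcal X}\ip xS-\psi(x)$ and let $x(S)$ be the maximizer. Then $\Phi$ is convex with gradient $x(S)$, and $x(0)$ has all entries $M/K$.

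For $x\in\mathcal X$ and $d\in\mathbb R^K$, write $w_k=\min\{x_k,1-x_k\}$, $h_k=1/f''(x_k)$ and $\bar d=\sum_kh_kd_k/\sum_kh_k$. Define a symmetric matrix and a seminorm by
\[
(\Pi_xd)_k=h_k(d_k-\bar d),\qquad \|d\|_x^2=\ip d{\Pi_xd}=\sum_kh_k(d_k-\bar d)^2\le\sum_kh_kd_k^2 .
\]
The entries of $\Pi_xd$ sum to zero. Since $h_k\le w_k^2/B$, we have
\begin{equation}\label{eq:basic}
|(\Pi_xd)_k|\le w_k\|d\|_x/\sqrt B,\qquad \|\mathbf e_k\|_x\le x_k/\sqrt B,
\end{equation}
where $\mathbf e_k$ is the $k$-th unit vector.

\begin{lemma}\label{lem:stab}
If $x=x(S)$ and $\|D\|_x<\sqrt B/16$, then $|x_k(S+D)-x_k|\le4w_k\|D\|_x/\sqrt B$ for all $k$, and $\Phi(S+D)\le\Phi(S)+\ip xD+\|D\|_x^2$.
\end{lemma}

\begin{lemma}\label{lem:range}
Every $x\in\mathcal X$ satisfies $\sum_kh_k/x_k\le V:=12\Lambda/\sqrt T$. If $|A|=M$ and $u=(1-\frac1T)\mathbf 1_A+\frac1Tx(0)$, then $\psi(u)-\psi(x(0))\le2\Lambda\sqrt T+2KB\log(KT)$.
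\end{lemma}

\subsection{Local Corrections}
The next lemma lets every player move away from the base point, in a direction only she knows, without collisions.

\begin{lemma}\label{lem:cell}
For each $x\in\mathcal X$ there is a distribution over disjoint \emph{cells} $\Gamma_1,\dots,\Gamma_M\subseteq[K]$ and \emph{default arms} $a_m\in\Gamma_m$ such that each $a_m$ has law $x/M$. Moreover, for any $v$ with $\sum_kv_k=0$ and $|v_k|\le w_k/8$ for all $k$, player $m$ can use private coins to choose an arm of $\Gamma_m$ whose overall law is $(x+v)/M$.
\end{lemma}

The corrections will be linear in the players' data, so they add up to a correction that is linear in the pooled data. Suppose the unpooled data sum to $Y$. By Lemma~\ref{lem:stab}, using a stale base point costs at most $\|Y\|_x^2$. We make the correction six times stronger than the derivative of $x(\cdot)$. It then earns $3\|Y\|_x^2$, less the usual variance term. The surplus pays for the next communication phase.

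\section{Shared Randomness Available}\label{sec:shared}
Join each player $m\ge2$ to player $\lfloor m/2\rfloor$. This gives a tree of diameter at most $2\log_2M$. Color its edges properly with three colors. A color and a direction (toward or away from player $1$) specify one of six \emph{classes} of directed links, and the links of a class have disjoint endpoints. A \emph{message} is either $\bot$ or an element of $\{0,\dots,T\}^{2K}$.

A \emph{schedule} gives, for every round $t$, the following independent uniform variables:
\begin{itemize}
\item a \emph{type}, $0$ or $1$, and a \emph{role}, data or signal;
\item an active class of links;
\item a \emph{tag} $b_t(i,j,\nu)\in\{0,1\}$ for every link $(i,j)$ and message $\nu$;
\item a number in $[0,1]$, from which the cells and default arms of Lemma~\ref{lem:cell} are drawn.
\end{itemize}
Each player holds one base point for each type, and uses the one matching the type of the round. Players who hold the same base point obtain the same cells.

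Each player passes through epochs $p=1,2,\dots$, at times of her own. Let $S_1=0$, $x^p=x(S_p)$ and $x^0=x^1$, and abbreviate $\Pi_p=\Pi_{x^p}$ and $\|\cdot\|_p=\|\cdot\|_{x^p}$. On entering epoch $p$, a player holds $x^p$ for the \emph{stable type} $p\bmod2$ and $x^{p-1}$ for the other type. She pulls her default arm unless a rule below says otherwise. All changes of state occur at the end of a round.

Two activities continue throughout the epoch.

\mypara{Recording.} A hit of player $m$ on arm $k$ in a data round of her stable type is a \emph{data hit}, and she sets $g^m_t=4\mathbf e_k/x^p_k$. In all other cases $g_t^m=0$. She adds $g^m_t$ to her \emph{residual} $d^m$.

\mypara{Listening.} A hit of player $j$ in a signal round of her stable type, with link $(i,j)$ active, is a \emph{hit on that link}. Once she has $KL$ such hits in the current epoch, she \emph{accepts} $\nu$ from $i$ whenever $b_t(i,j,\nu)=1$ for more than $7/12$ of the last $KL$ of them.

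\subsection{Exploration Phase}
A player begins each epoch by exploring. In rounds that are not of her stable type, player $m$ applies Lemma~\ref{lem:cell} at $x^{p-1}$ with
\begin{equation}\label{eq:v}
v=x^p-x^{p-1}+12M\,\Pi_pd^m .
\end{equation}
She \emph{joins} the communication phase as soon as $\|d^m\|_p\ge\theta\sqrt B/M$ or she accepts any message.

\subsection{Communication Phase}
On joining, a player stops making corrections, saves $d^m$ as her \emph{report}, and resets $d^m$ to zero. A report is encoded by $2K$ integers: the numbers of its data hits on each arm in epochs $p-1$ and $p$. Encodings are added coordinatewise, and the sums remain at most $T$.

\mypara{Sending.} Player $i$ sends one message to each neighbor $j$ at all times. It is $\bot$ until she has accepted sums from all her other neighbors. From then on it is the total of those sums and her own report. To send $\nu$, she pulls the default arm of $j$ in every signal round of her stable type in which $(i,j)$ is active and $b_t(i,j,\nu)=0$.

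\mypara{Updating.} When she has accepted sums from all neighbors, she knows the total $D_p$ of all reports. She sets $S_{p+1}=S_p+D_p$ and replaces $x^{p-1}$ by $x^{p+1}$.

\mypara{Leaving.} After $n$ data hits since joining, she enters epoch $p+1$ and keeps her current residual.

Players update at different times, so they may collide in rounds of the type being updated. Data and signals use the other type, so no data are lost.

\section{Shared Randomness Unavailable}\label{sec:unshared}
Without shared randomness, the players first agree on a schedule. They use $N$ fixed codewords $c_\kappa:[T]\to[K]$, each identified with its graph. These form a standard averaging sampler.

\begin{lemma}\label{lem:samp}
There are codewords $c_1,\dots,c_N$ such that, for every $E\subseteq[T]\times[K]$ with $|E|\ge KL$, all but at most $KL$ indices $\kappa$ satisfy $\frac{|E|}{2K}\le|E\cap c_\kappa|\le\frac{3|E|}{2K}$.
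\end{lemma}

They also use a fixed \emph{table} with $N$ rows. Row $\kappa$ contains a schedule $\omega_\kappa$ and bits $\beta_{\kappa,t}(\sigma)$ for $t\in[T]$ and $\sigma\in[N]$. The codewords and the table are part of the strategy, so the adversary knows them. Each player $m$ privately draws a uniform \emph{key} $\kappa_m\in[N]$. Player $1$ is the leader and the others are followers.

\begin{itemize}
\item \textbf{Step I: listing the keys.} Follower $m$ pulls $c_{\kappa_m}(t)$ in round $t$. The leader pulls uniformly random arms until she has $KL$ hits. She then lists the keys whose codewords avoid all these hits. By Lemma~\ref{lem:samp}, the list has at most $KL$ entries.
\item \textbf{Step II: serving the list.} The leader serves each listed key $\kappa$ in turn. In each round she tosses a private fair coin. If it shows heads and $\beta_{\kappa,t}(\kappa_1)=0$, she pulls $c_\kappa(t)$. Otherwise she pulls a uniformly random arm. She moves to the next key after $500L$ hits on such uniform pulls. At the end of the list she is \emph{informed} and adopts $\omega_{\kappa_1}$.

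Follower $m$ becomes informed, and adopts $\omega_\sigma$, as soon as she has at least $L$ hits and some $\sigma$ has $\beta_{\kappa_m,t}(\sigma)=1$ for more than $7/12$ of the last $L$ of them. Ties go to the least $\sigma$.
\item \textbf{Step III: launch.} In rounds of type $1$, an informed player pulls her default arm for $x^1$. In rounds of type $0$, a follower keeps to her codeword and the leader pulls uniformly. After $n$ hits in data rounds of type $1$, the player enters epoch $1$ with residual zero.
\end{itemize}
A player who is ever unable to carry out a rule pulls arm $1$ from then on.

\section{Performance Analysis}\label{sec:perf}
\begin{theorem}[Upper bound]\label{thm:main}
There is a universal constant $C$ such that, for all $2\le M<K$ and $T\ge1$, there is a table with which SFC2 satisfies
\[
\Ex[R(T)]\le160\,\Lambda\sqrt T+C\,M^2K^2\log^4(KT)
\]
against every oblivious adversary.
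\end{theorem}

The matching lower bound is known \cite{abl,toprank,zlw}. We include a short proof that covers every $M$.

\begin{theorem}[Centralized lower bound]\label{thm:low}
There is a universal $c>0$ such that, for $T\ge K$, every strategy has $\Ex[R(T)]\ge c\Lambda\sqrt T$ on some reward sequence. This holds even for a central controller who sees the rewards of all pulled arms.
\end{theorem}

\begin{corollary}\label{cor}
If $T\ge M^4K^4\log^8(KT)/\Lambda^2$, the minimax regret of no-sensing adversarial MP-MAB is $\Theta(\Lambda\sqrt T)$, with universal constants. In particular, it is $\Theta(\sqrt{MKT})$ for $M\le K/2$ and $T\ge M^3K^3\log^8(KT)$.
\end{corollary}

\begin{theorem}[Short horizons]\label{thm:short}
There is a universal $c>0$ such that, if $M=K-1$ and $T\le cK^{1/6}$, every decentralized strategy has $\Ex[R(T)]\ge T/48$ on some reward sequence. This holds even with collision sensing and shared randomness.
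\end{theorem}

For $M=K-1$ we have $\Lambda\sqrt T=\sqrt{T\log K}$. Taking $T$ of order $K^{1/6}$ shows that the additive term in Theorem~\ref{thm:main} cannot be replaced by any power of $\log(KT)$.

\subsection{Proof of Theorem~\ref{thm:main}}
We first analyze a \emph{fresh model}. A binary reward matrix is fixed, an arbitrary set $X$ of at most $3K^3T^3$ rows is filled arbitrarily, and the other rows are drawn independently and uniformly.

Appendix~\ref{app:conc} defines \emph{regular} keys, and shows that the keys are regular with probability at least $1-5/(K^2T^3)$. Condition on regular keys and on all rows other than $\kappa_1,\dots,\kappa_M$. Let $\Ex_t$ denote expectation given also the rounds before $t$. The same appendix defines a stopping time $T^*\le T$, at which some concentration inequality first fails, with $\Pr(T^*<T)\le1/(MT)$.

Let $\cC_0$ be the rounds until every player has entered epoch $1$. For $p\ge1$, let $\cE_p$ run from the end of $\cC_{p-1}$ until the first player joins. Let $\cC_p$ run from then until every player has entered epoch $p+1$. All these intervals are truncated at $T^*$. Write $g_t=\sum_mg_t^m$ and $G_t=\sum_{t'\le t}g_{t'}$, and let $d_t$ be the sum of the residuals at the start of round $t$. For $t\in\cE_p$ put
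\[
y_t=x^p+6\,\Pi_pd_t .
\]

\begin{lemma}\label{lem:init}
Up to $T^*$, every informed player uses $\omega_{\kappa_1}$, and nobody enters epoch $1$ before all are informed. Moreover $s(\cC_0)\le20Kn$, and during $\cC_0$ each player has at most $22n$ data hits and nobody joins.
\end{lemma}

\begin{lemma}\label{lem:comm}
Up to $T^*$, the following hold for every $p\ge1$.
\begin{enumerate}
\item[(i)] All players compute the same, correct $D_p$, and $|x^{p+1}_k-x^p_k|\le8\theta w_k(x^p)$ for all $k$.
\item[(ii)] For $t\in\cE_p$, all players are in epoch $p$, and the conditional expectation of their total reward is $\ip{y_t}{r_t}$. The first player to join does so because her residual reaches the threshold.
\item[(iii)] Each player has at most $22n$ data hits in $\cC_p$.
\item[(iv)] For $t\in\cE_p\cup\cC_p$, $\Ex_tg_t^m=r_t/M$. For $t\in\cE_p$, $\Ex_t\|g^m_t\|_p^2\le4V/M$ and $\Ex_t\|g_t\|_p^2\le4V$.
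\end{enumerate}
\end{lemma}

The next bound is the key step. It does not depend on the number of communication phases.

\begin{lemma}\label{lem:pay}
Along every path,
\[
\Phi(G_{T^*})-\Phi(0)\le\sum_{p\ge1}\sum_{t\in\cE_p}\big(\ip{y_t}{g_t}+3\|g_t\|_p^2\big)+VT+400Mn .
\]
\end{lemma}

Let $A$ be a best set of arms and define $u$ as in Lemma~\ref{lem:range}. By the definition of $\Phi$,
\[
\Phi(G_{T^*})-\Phi(0)\ge\ip u{G_{T^*}}-\psi(u)+\psi(x(0)).
\]
Whether round $t$ is at most $T^*$, and which phase it belongs to, are determined before the round. Also $g_t\ge0$. Taking expectations in Lemma~\ref{lem:pay} and using Lemma~\ref{lem:comm}(iv) therefore gives
\[
\Ex\sum_{t\le T^*,\ t\notin\cC_0}\ip u{r_t}-\Ex\sum_{p\ge1}\sum_{t\in\cE_p}\ip{y_t}{r_t}\le\psi(u)-\psi(x(0))+13VT+400Mn .
\]
By Lemma~\ref{lem:comm}(ii), the second term on the left is at most the players' expected reward. Replacing $u$ by $\mathbf 1_A$ costs at most $M$. The rounds of $\cC_0$ cost at most $20Kn$. Irregular keys and the rounds after $T^*$ cost $O(1)$ in expectation. By Lemma~\ref{lem:range}, the expected regret in the fresh model is thus at most
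\[
\rho:=158\Lambda\sqrt T+O\big(KB\log(KT)\big)=158\Lambda\sqrt T+O\big(M^2K^2\log^4(KT)\big),
\]
uniformly over $r$, $X$ and the contents of $X$. The following lemma completes the proof.

\begin{lemma}\label{lem:table}
There is a fixed table for which $\Ex[R(T)]\le\rho+2$ on every binary reward matrix.
\end{lemma}

\section{Discussions}
\mypara{The additive term.} Its true size lies between our upper bound and the lower bound of Theorem~\ref{thm:short}, which concerns only $M=K-1$. We have not determined the minimax regret below the threshold of Corollary~\ref{cor}. In particular, it is open whether $\tilde O(\sqrt{MKT})$ holds at all horizons when $M\le K/2$.

\mypara{Collision sensing.} Players can ignore collision information, and Theorem~\ref{thm:low} applies with or without it. So Corollary~\ref{cor} also gives the minimax regret of the collision-sensing problem.

\mypara{Unknown horizon.} Restarting SFC2 at times $2^j$ preserves the order of the leading term and adds a factor $\log T$ to the additive term. An unfinished block is covered by padding it with zero rewards.

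\mypara{Computation.} The codewords and the table are obtained by the probabilistic method, and decoding is by exhaustive search. We have not tried to optimize the constants or to make the algorithm efficient.

\section{Conclusions}
Beyond a polynomial horizon, players without collision sensing or shared randomness match a central controller up to a universal constant, whatever the number of players and the attackability of the adversary. Some polynomial threshold is necessary, and its exact size remains open.

\appendix
\subsection{Base points, cells and codewords}
\mypara{Proof of Lemma~\ref{lem:stab}.}
For $v$ with $\sum_kv_k=0$, put $|v|^2=\sum_kv_k^2/h_k$. Then $\ip vD\le|v|\,\|D\|_x$ and $|v_k|\le w_k|v|/\sqrt B$. The function $f''$ is a nonnegative combination of terms $z^{-a}$ and $(1-z)^{-a}$ with $1\le a\le2$. So if $|v|\le\sqrt B/4$, then $f''\ge\frac12f''(x_k)$ between $x_k$ and $x_k+v_k$.

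Let $F(y)=\ip y{S+D}-\psi(y)$. The first-order condition at $x$ gives
\[
F(x+v)-F(x)\le|v|\,\|D\|_x-|v|^2/4\qquad\text{for }|v|\le\sqrt B/4 .
\]
The right side is negative for $|v|>4\|D\|_x$. By concavity, the maximizer of $F$ has $|v|\le4\|D\|_x$, and the maximum is at most $F(x)+\|D\|_x^2$. \qed

\mypara{Proof of Lemma~\ref{lem:range}.}
Put $J=K-M$. We always have $h_k/x_k\le4\sqrt{x_k/T}$, and these terms sum to at most $4\sqrt{MK/T}$. Now let $M>K/2$. At most $2J$ arms have $x_k\le\frac12$, and they contribute at most $8J/\sqrt T$. The others have $h_k/x_k\le2(1-x_k)/\gamma$ and contribute at most $2J/\gamma$. The total is at most $V$.

The three parts of $f$ contribute to $\psi(u)-\psi(x(0))$ at most
\[
\sqrt T(\sqrt{MK}-M),\qquad \gamma J\log(K/J),\qquad 2KB\log(KT).
\]
For the last, note that $u_k,1-u_k\ge1/(KT)$. The first two are each at most $\Lambda\sqrt T$, since $\sqrt{MK}-M\le\min\{\sqrt{MK},J/2\}$. \qed

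\mypara{Proof of Lemma~\ref{lem:cell}.}
Let $W=\sum_kw_k$. Color the arms red or blue by independent fair coins. Join arms $k,l$ of different colors by an edge of weight $w_kw_l/W$, and let $\delta_k\le w_k$ be the total weight of these edges at $k$. Attach to each $k$ a pendant edge of weight $x_k-\delta_k/2\ge0$.

The resulting graph is bipartite. The load at $k$ is $x_k+\delta_k/2\le1$, and the total weight is $M$. By integrality of network flows, the weights are the edge probabilities of a random matching with exactly $M$ edges. Each edge of this matching gives a cell of one or two arms. Assign the cells to the players in uniformly random order, and choose each default arm uniformly in its cell. Then $a_m$ has law $x/M$.

A given pair $\{k,l\}$ equals $\Gamma_m$ with probability $w_kw_l/(2MW)$. In that case let player $m$ choose $k$ with probability $\frac12+2(v_k/w_k-v_l/w_l)\in[0,1]$. Her probability of pulling $k$ changes by
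\[
\frac1M\sum_l\frac{w_kw_l}W\Big(\frac{v_k}{w_k}-\frac{v_l}{w_l}\Big)=\frac{v_k}M .\qed
\]

\mypara{Proof of Lemma~\ref{lem:samp}.}
Draw all symbols independently and uniformly. If $|E|=j\ge KL$, a given codeword fails with probability at most $2e^{-j/(12K)}$ by the Chernoff bound. Since $L\ge24\log(2N)$, the probability that $KL$ codewords fail is at most
\[
\big(2Ne^{-j/(12K)}\big)^{KL}\le e^{-jL/24}\le(2N)^{-j}.
\]
There are at most $(KT)^j$ sets of size $j$, and $\sum_{j\ge1}(KT/2N)^j<1$. \qed

\subsection{Regular keys and concentration}\label{app:conc}
Let $\mathrm{free}_t$ be the number of arms of reward $1$ in round $t$ that lie on no follower's codeword. Let $\mathrm{solo}^m_t$ indicate that the codeword of follower $m$ is on an arm of reward $1$ that lies on no other follower's codeword. The keys are \emph{regular} if they are distinct, lie outside $X$, and satisfy
\begin{equation}\label{eq:reg}
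\mathrm{free}(I)\ge s(I)/5,\qquad \mathrm{solo}^m(I)\ge s(I)/(10K)
\end{equation}
for all followers $m$ and all intervals $I$ with $s(I)\ge5KL$.

To bound the probability of failure, start from the entries of reward $1$ in $I$ and delete the followers' codewords one at a time. By Lemma~\ref{lem:samp}, each deletion keeps a fraction at least $1-\frac3{2K}$, except with probability $KL/N$. There are at most $K-2$ followers, and $(1-\frac3{2K})^{K-2}\ge e^{-3/2}>\frac15$. This gives the first inequality. For the second, delete the other followers' codewords and then apply Lemma~\ref{lem:samp} to $\kappa_m$. In total, the keys are irregular with probability at most
\[
(K^2+3K^4T^3+T^2M^2KL)/N\le5/(K^2T^3).
\]

Let $T^*$ be the first round at whose end one of the following statements fails, and let $T^*=T$ if none does.

\mypara{(C1) Counts.} Consider these $O(M)$ counters: the leader's hits on uniform pulls in Steps I and II, each uninformed follower's hits, each player's hits counted in Step III, each player's data hits, and the hits on each link. Let $\xi_t\in\{0,1\}$ be the increment of one of them and $\lambda_t=\Ex_t\xi_t$. For every interval $I$,
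\[
\lambda(I)/2-L\le\xi(I)\le2\lambda(I)+L .
\]

\mypara{(C2) Tags.} Take $j=KL$ consecutive hits on a link and any message, or $j=L$ consecutive hits of an uninformed follower and any $\sigma$. The number of the corresponding tags (or bits $\beta$) that equal $1$ differs by less than $j/12$ from the sum of their conditional probabilities of being $1$. Each of these probabilities is conditioned on the past and on the round being such a hit.

\mypara{(C3) Noise.} For every player $m$ and every initial segment $I$ of a phase $\cE_p$,
\[
\Big\|\sum_{t\in I}\big(g^m_t-g_t/M\big)\Big\|_p\le5\sqrt{LV|I|/M}+6L/\sqrt B .
\]

Each instance of (C1) fails with probability at most $2e^{-L}$. This follows from Markov's inequality for the supermartingales $\exp\sum_t(a\xi_t-(e^a-1)\lambda_t)$ with $a=\pm1$. Each instance of (C2) fails with probability at most $2e^{-j/72}$, by the Azuma--Hoeffding inequality.

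For (C3) we use Pinelis's inequality \cite[Theorem 3.4]{pinelis} in its Bernstein form. Suppose a Hilbert-space martingale starts at $0$, has increments of norm at most $a$, and its conditional second moments sum to at most $b^2$. Then its norm exceeds $b\sqrt{2L}+aL$ with probability at most $2e^{-L}$. Apply this for each starting round and length, stopping the sum when $\cE_p$ ends. By \eqref{eq:basic} and Lemma~\ref{lem:comm}(iv), we may take $a=6/\sqrt B$ and $b^2=12V|I|/M$. (The increment is $(1-\frac1M)g^m_t-\frac1M\sum_{m'\ne m}g^{m'}_t$. Its two parts are supported on different arms, and $\|\cdot\|_p^2\le\sum_kh_k(\cdot)_k^2$, so its squared norm is at most $32/B$.) The proof of Lemma~\ref{lem:comm} uses only (C1) and (C2) in earlier rounds, so there is no circularity.

There are $(T+1)^{2K}+1$ messages and $N$ values of $\sigma$. A union bound gives $\Pr(T^*<T)\le1/(MT)$ when $C_0$ is large. In what follows we argue by induction on the round $t\le T^*$, and use (C1)--(C3) only on intervals that end before $t$. The constants leave room for the one extra round.

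\subsection{Initialization: proof of Lemma~\ref{lem:init}}
\emph{No follower adopts a wrong schedule.} The bit $\beta_{\kappa_m,t}(\sigma)$ affects the pulls in round $t$ only if $\sigma=\kappa_1$ and the leader is serving $\kappa_m$. In all other cases it equals $1$ with conditional probability $\frac12$ given a hit. By (C2), follower $m$ can adopt only $\omega_{\kappa_1}$, and not before her service begins. So all followers stay on their codewords during Step I. The leader's hits avoid these codewords, and hence all their keys are listed.

\emph{Nobody launches early.} The counter of Step III has $\lambda_t\le s_t/(4K)$. While $s([t])\le Kn$, it is therefore at most $n/2+L<n$. The next two paragraphs concern this period.

\emph{The leader finishes.} Her counter has $\lambda_t\le s_t/K$. Considering only rounds of type $0$ in which her coin shows tails, it also has $\lambda_t\ge\mathrm{free}_t/(4K)$. She needs at most $501KL^2$ hits. By \eqref{eq:reg} and (C1), she is informed by the time $s([t])$ reaches $21000K^2L^2<Kn$. Also by (C1), the service interval $I$ of each key has $s(I)\ge499KL/2$.

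\emph{Every follower is informed.} Suppose follower $m$ is uninformed in a round of her service interval $I$. She has a hit if $\mathrm{solo}^m_t=1$, the round has type $0$, the leader's coin shows tails, and the leader's uniform arm differs from hers. So $\lambda_t\ge\mathrm{solo}^m_t/6$. If she stayed uninformed, \eqref{eq:reg} and (C1) would give her at least $499L/240-L\ge L$ hits in $I$. During $I$, a hit is exactly twice as likely when $\beta_{\kappa_m,t}(\kappa_1)=1$ as when it is $0$. Given a hit, this bit is therefore $1$ with probability $\frac23$. By (C2), she is informed by her $L$-th hit in $I$.

\emph{Launch.} Once all players are informed, rounds of type $1$ have no collisions as long as nobody joins. Each Step III counter then has $\lambda_t=s_t/(4K)$. By (C1),
\[
s(\cC_0)\le Kn+8K(n+L)+2K\le20Kn,
\]
and each player has at most $22n$ data hits in $\cC_0$. By \eqref{eq:basic}, each residual has norm at most $88n/\sqrt B<\theta\sqrt B/M$. No message is being sent, so by (C2) none is accepted. Hence nobody joins. \qed

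\subsection{Communication: proof of Lemma~\ref{lem:comm}}
We use induction on $p$. At the start of $\cE_p$, all players are exploring in epoch $p$ and hold $x^p$ and $x^{p-1}$. These satisfy $|x^p_k-x^{p-1}_k|\le8\theta w_k(x^{p-1})$. Whenever two base points are this close, their entries agree within a factor $2$, and so do their weights $w_k$. By \eqref{eq:basic},
\begin{equation}\label{eq:hit}
\text{a data hit from epoch $p-1$, $p$ or $p+1$ has $\|\cdot\|_p$-norm at most }8/\sqrt B ,
\end{equation}
where the case $p+1$ is used only after (i) is proved.

\emph{Exploration.} An exploring player has $\|d^m\|_p<\theta\sqrt B/M$. By \eqref{eq:basic}, the vector \eqref{eq:v} satisfies
\[
|v_k|\le(8\theta+24\theta)\,w_k(x^{p-1})=w_k(x^{p-1})/8,
\]
so Lemma~\ref{lem:cell} applies. In $\cE_p$ every player stays in her own cell, so there are no collisions. Averaged over the two types, the arm of player $m$ has law $x^p/M+6\Pi_pd^m$. These laws sum to $y_t$.

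\emph{Soundness.} A tag $b_t(i,j,\nu)$ affects the pulls only when $i$ is sending $\nu$ to $j$ in a round of her stable type. By (C2), a message is accepted only if it was sent in this way during the window of hits. This proves (ii), and shows that all accepted sums are correct. Each report has norm at most $\theta\sqrt B/M+4/\sqrt B\le2\theta\sqrt B/M$. So $\|D_p\|_p\le2\theta\sqrt B$, and Lemma~\ref{lem:stab} gives (i).

\emph{Delivery.} Put $\mu_t=\ip{x^p}{r_t}\le M$. In $\cC_p$, all players hold $x^p$ for type $p\bmod2$. The data-hit counter of a player in epoch $p$ has $\lambda_t=\mu_t/(4M)$. By (C1), nobody leaves during an initial segment $I$ of $\cC_p$ with $\mu(I)\le MKL^2$.

Within such a segment, each link counter has
\[
\lambda_t\ge\frac14\cdot\frac16\cdot\frac12\cdot\frac{\mu_t}M .
\]
Call a shortest interval with $\mu\ge200MKL$ a \emph{hop}. By (C1), every link has at least $KL$ hits in a hop. A message that is sent throughout a hop has tag $1$ at all these hits, so it is accepted.

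The message on a link changes at most once. So the neighbors of a player who has joined will join within two hops, and all players join within $4\log_2M$ hops. After at most $2\log_2M$ further hops, all sums have been delivered. These hops have total $\mu$ at most $1206MKL\log_2M\le MKL^2$. Hence everybody installs $x^{p+1}$ before anybody leaves.

\emph{Leaving.} By (C1), all players leave within a further $\mu$-mass of $8M(n+L)+2M$. So $\mu(\cC_p)\le20Mn$. A player already in epoch $p+1$ has data hits at rate at most $\ip{x^{p+1}}{r_t}/(4M)\le\mu_t/(2M)$. Thus (C1) gives (iii).

The residual of such a player has $\|\cdot\|_{p+1}$-norm at most $176n/\sqrt B<\theta\sqrt B/M$. No messages are yet being sent in rounds of her stable type. So she does not join again during $\cC_p$, and the induction hypothesis holds at the start of $\cE_{p+1}$.

\emph{Estimates.} In every round of $\cE_p\cup\cC_p$, all players hold the same base point for each type that is stable for some player. In data rounds of such a type, each player stays in her own cell. So a player whose stable base point is $x$ has a data hit on arm $k$ with probability $x_kr_t(k)/(4M)$. This gives $\Ex_tg^m_t=r_t/M$ and, in $\cE_p$, $\Ex_t\|g_t^m\|_p^2\le4V/M$.

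In $\cE_p$, the $k$-th entry of $g_t$ is $0$ or $4/x^p_k$ and has mean $r_t(k)$. Therefore $\Ex_t\|g_t\|_p^2\le\sum_k4h_k/x_k^p\le4V$. \qed

\subsection{Paying for communication: proof of Lemma~\ref{lem:pay}}
Fix $p\ge1$ with $\cE_p$ nonempty. Let $Y_0$ be the sum of the residuals at the start of $\cE_p$. Let $Y$ be their sum at its end, before any reset. The cumulative estimates at these two times are $S_p+Y_0$ and $S_p+Y$.

Each initial residual consists of at most $22n$ data hits, so by \eqref{eq:hit} it has norm at most $176n/\sqrt B$. Hence $3\|Y_0\|_p^2\le n$. As for the reports, $\|Y\|_p\le2\theta\sqrt B$.

\emph{The exploration phase.} Define
\[
\Psi(d)=\Phi(S_p)+\ip{x^p}d+3\|d\|_p^2 .
\]
For $t\in\cE_p$ we have the identity
\[
\Psi(d_t+g_t)-\Psi(d_t)=\ip{y_t}{g_t}+3\|g_t\|_p^2 .
\]
Convexity gives $\Psi(Y_0)\le\Phi(S_p+Y_0)+n$, and Lemma~\ref{lem:stab} gives $\Psi(Y)\ge\Phi(S_p+Y)+2\|Y\|_p^2$. Therefore
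\begin{equation}\label{eq:expl}
\Phi(S_p+Y)-\Phi(S_p+Y_0)\le\sum_{t\in\cE_p}\big(\ip{y_t}{g_t}+3\|g_t\|_p^2\big)-2\|Y\|_p^2+n .
\end{equation}

\emph{The communication phase.} The vector $F=\sum_{t\in\cC_p}g_t$ consists of at most $22Mn$ data hits. By \eqref{eq:hit}, $\|Y+F\|_p\le3\theta\sqrt B$. Lemma~\ref{lem:stab} then gives $x':=x(S_p+Y+F)\le2x^p$ entrywise. Each data hit contributes at most $16$ to $\ip{x'}F$. By convexity,
\begin{equation}\label{eq:comm}
\Phi(S_p+Y+F)-\Phi(S_p+Y)\le\ip{x'}F\le352Mn .
\end{equation}
The same argument bounds the increase of $\Phi(G_t)$ during $\cC_0$ by $352Mn$.

\emph{The payment.} Suppose $\cC_p$ is nonempty. At the end of $\cE_p$, some player has $\|d^m\|_p\ge\theta\sqrt B/M$. The difference $Md^m-Y$ is its initial value plus $M\sum_{t\in\cE_p}(g^m_t-g_t/M)$. By (C3),
\[
\theta\sqrt B\le\|Y\|_p+5\sqrt{MLV|\cE_p|}+\frac{6ML+352Mn}{\sqrt B}.
\]
The last term is at most $\theta\sqrt B/2$. Squaring gives $\theta^2B/4\le2\|Y\|_p^2+50MLV|\cE_p|$, and so
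\begin{equation}\label{eq:pay}
\|Y\|_p^2+V|\cE_p|\ge\frac{\theta^2B}{200ML}\ge400Mn .
\end{equation}

By \eqref{eq:pay}, the terms $n$ in \eqref{eq:expl} and $352Mn$ in \eqref{eq:comm} together are at most $\|Y\|_p^2+V|\cE_p|$. Now sum \eqref{eq:expl} and \eqref{eq:comm} over $p$, using $\sum_p|\cE_p|\le T$. Only two terms are left unpaid: $352Mn$ from $\cC_0$, and $n$ from a final exploration phase. \qed

\subsection{Fixing the table: proof of Lemma~\ref{lem:table}}
The codewords are already fixed. Draw the whole table at random. For a binary matrix $r$, let $Z=(R(T)+MT)/(2MT)\in[0,1]$, and let $F(r)$ be the expectation of $Z$ given the table. Put $\zeta=\min\{1,(\rho+MT)/(2MT)\}$ and $q=KMT^2$.

Run $q$ executions on $r$, with the same table and independent private coins, and let $Z_1,\dots,Z_q$ be their values of $Z$. An execution reads at most $KL+2M\le3KT$ rows. Condition on the first $i-1$ executions and on the contents of the rows they read. There are at most $3qKT\le3K^3T^3$ such rows, and the other rows remain independent and uniform. So execution $i$ takes place in the fresh model, and $Z_i$ has conditional mean at most $\zeta$. It follows that
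\[
\Ex[F(r)^q]=\Ex[Z_1\cdots Z_q]\le\zeta^q .
\]
There are $2^{KT}$ binary matrices, so
\[
\Ex\max_rF(r)\le\big(2^{KT}\zeta^q\big)^{1/q}\le\Big(1+\frac1{MT}\Big)\zeta .
\]
Any table for which $\max_rF(r)$ is at most this value has expected regret at most $\rho+2$ on every $r$. \qed

\subsection{Lower bounds}
\mypara{Proof of Theorem~\ref{thm:low}.}
First let $M\le K/4$, and put $\epsilon=\frac14\sqrt{K/(MT)}\le\frac14$. Choose a uniform $M$-set $H$. Use independent Bernoulli rewards of mean $\frac12+\epsilon$ on $H$ and $\frac12$ elsewhere. Let $N_k$ be the number of rounds in which arm $k$ is pulled, and let $k$ be uniform in $H$.

Given $H\setminus\{k\}$, the arm $k$ is uniform among $K-M+1$ arms. So the average of $\Ex_{H\setminus\{k\}}N_k$ is at most $\bar n:=4MT/(3K)\le T/3$. The relative entropy per pull of $k$ is at most $4\epsilon^2$. By the inequalities of Pinsker and Jensen, the average of $\Ex_HN_k$ is at most
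\[
\bar n+T\sqrt{2\epsilon^2\bar n}\le3T/4 .
\]
The regret is therefore at least $\epsilon MT/4=\sqrt{MKT}/16$.

Now let $M>K/4$, and let all rewards be independent fair coins. Every strategy collects at most $MT/2$ in expectation. Form $J=\min\{M,K-M\}$ disjoint groups of $j=\lfloor K/J\rfloor\ge2$ arms. We use the standard fact that, for $T\ge j\ge2$, the maximum of $j$ independent Binomial$(T,\frac12)$ variables has mean at least $T/2+c'\sqrt{T\log j}$ for a universal $c'>0$. If $M\le K/2$, take the best arm of each group. Otherwise, omit the worst arm of each group. In both cases the benchmark has mean at least $MT/2+c'J\sqrt{T\log j}$, and $J\sqrt{\log j}=\Omega(\Lambda)$. \qed

\mypara{Proof of Theorem~\ref{thm:short}.}
For $H\subseteq[K]$, instance $H$ has constant rewards $\frac12$ on $H$ and $1$ elsewhere. All rewards are positive, so collisions are visible. Fix all private and shared coins, and let $R_H$ be the regret on instance $H$.

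If $j$ players collide in a round, then $j+1$ arms are not singly occupied. That round has regret at least $j/2$, and exactly $j$ when $H=\emptyset$. So at most $2R_H$ players ever collide, and at most $1+2R_H$ arms are empty in any round.

Let $k$ be a uniform arm, and let $H^*$ consist of $64T^2$ independent uniform draws. We show that
\[
R_\emptyset+\Ex R_{\{k\}}+\Ex R_{H^*}\ge T/16 .
\]
Averaging over the coins then proves the theorem. We may assume $R_\emptyset\le T$ and $\Ex R_{\{k\}}\le T/16$.

\emph{The baseline.} Call the run on $\emptyset$ the baseline, and let $P_0$ be the set of players who collide in it. Then $|P_0|\le T$. An arm is \emph{ordinary} if, in the baseline, no player of $P_0$ visits it and it is occupied in at least $T/2$ rounds. The baseline has at most $2T$ empty arm--round pairs, so at most $T^2+3\le4T^2$ arms are not ordinary.

For ordinary $k$, let $U_k$ be the set of its baseline visitors. Then $|U_k|\le T$, and each player lies in at most $T$ of these sets. The \emph{$k$-path} of a player in $U_k$ is the sequence of arms she would pull on instance $\{k\}$ if she never collided.

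\emph{One bad arm.} Suppose that in every round the $k$-paths cover all baseline arms of the players in $U_k$. By induction on the round, the run on $\{k\}$ then has the baseline occupancy. Arm $k$ is singly occupied in at least $T/2$ rounds, so $R_{\{k\}}\ge T/4$. By Markov's inequality, this happens for at most $K/4$ arms.

Hence, for small $c$, there are a round $\tau$ and a set $\mathcal A$ of at least $K/(2T)$ ordinary arms with the following property. For each $k\in\mathcal A$, some arm $a_k$ is occupied in baseline round $\tau$ by a player of $U_k$, but no $k$-path is at $a_k$ in round $\tau$.

\emph{Many bad arms.} An ordered pair $(k,k')$ of ordinary arms \emph{conflicts} if one of the following holds:
\begin{itemize}
\item $U_k\cap U_{k'}\ne\emptyset$;
\item some $k$-path visits $k'$;
\item $k\in\mathcal A$ and some $k'$-path is at $a_k$ in round $\tau$.
\end{itemize}
Each condition holds for at most $KT^2$ pairs. For the third, note that a given arm equals $a_k$ for at most $T$ values of $k$.

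So with probability $1-O(T^6/K)\ge\frac34$, all draws in $H^*$ are ordinary and no two of them conflict. The number of draws in $\mathcal A$ is binomial with mean at least $32T$. By Chebyshev's inequality, it is at least $16T$ with probability at least $\frac34$. Assume that both events occur.

Consider a player outside $P_0$ who never collides on $H^*$. If she lies in $U_k$ for some $k\in H^*$, she follows her $k$-path. Otherwise she follows her baseline path. In both cases, in round $\tau$ she avoids every arm $a_k$ with $k\in H^*\cap\mathcal A$. These arms are distinct, because the sets $U_k$ with $k\in H^*$ are disjoint. Each of them is thus empty, or occupied by a player of $P_0$, or occupied by a player who collides on $H^*$. This gives
\[
16T\le(1+2R_{H^*})+T+2R_{H^*},
\]
so $R_{H^*}\ge T$. The two events occur together with probability at least $\frac12$, and hence $\Ex R_{H^*}\ge T/2$. \qed

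\end{document}
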